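\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\large The Non-Abelian Topological Mass Mechanism without Vector Gauge Symmetry: a No-Go Theorem for All Renormalizable Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The known no-go theorem for non-Abelian topological mass generation in four dimensions assumes that the interactions preserve every gauge symmetry of the Cremmer-Scherk-Kalb-Ramond theory. The doublet model of Botta Cantcheff and Helay\"el-Neto avoids it by giving up the vector symmetry of the two-form, and is renormalizable by power counting.

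We close this way out. For any compact simple group, we consider every Lorentz and Yang-Mills invariant action of dimension at most four, for a connection and an adjoint two-form, that has the Abelian topologically massive theory as its quadratic part. We prove that each of them has arbitrarily weak solutions with non-real characteristics, around which the linearized Cauchy problem is ill posed in the sense of Hadamard. No choice of the cubic and quartic couplings removes the instability. In the doublet model the unstable backgrounds are the massive vector waves themselves. For that model we also give exact solutions that coincide for $t\le0$ and are gauge inequivalent afterwards.
\end{abstract}

\section{Introduction}

The Kalb-Ramond two-form $B$ \cite{kr} can give mass to an Abelian gauge field $A$ through the topological term $B\wedge dA$ \cite{cs}. The resulting Cremmer-Scherk-Kalb-Ramond (CSKR) theory describes one massive vector and no scalar. It is invariant under
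\be\label{ab}
\delta A=d\alpha ,\qquad \delta B=d\beta ,
\ee
where $\beta$ is a one-form. A long-standing question is whether the mechanism has a renormalizable non-Abelian version.

Henneaux, Lemes, Sasaki, Sorella, Ventura and Vilar \cite{h} showed that it has none under two assumptions: the vertices have dimension at most four, and the number of gauge symmetries is preserved. Dropping the first assumption leads to the Freedman-Townsend model \cite{ft} and its generalizations \cite{anco}. Dropping the second allows one to couple $B$ minimally to $A$, at the price of the $\beta$-symmetry. This is the route of Botta Cantcheff and Helay\"el-Neto \cite{bh}, who obtain the model from a doublet connection $(A,B)$ and argue by power counting that it is a consistent quantum theory. The dynamical two-form theory \cite{la} has the same action after a change of variables. A proof of its renormalizability was proposed in \cite{laren}, and it is still applied to gluon physics \cite{mu}.

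The status of this second route has remained unsettled. Ref. \cite{h} notes that the standard perturbative expansion is obstructed, remarks that the Hamiltonian analysis nevertheless seems to indicate an acceptable theory, and leaves its quantization open. Harikumar, Lahiri and Sivakumar \cite{hls} found second-class constraints, and a naive count of four phase-space functions per colour instead of six. They allowed that the model might still describe massive spin-one particles. Moreover, once the $\beta$-symmetry is lost, it no longer forbids vertices of the types $FB^2$, $B^3$ and $B^4$. An argument against the minimal model alone would therefore not be conclusive.

Here we treat the whole family and show that every member fails at the classical level. The criterion is that of Velo and Zwanziger \cite{vz}, namely the characteristics of the field equations on a background. It has recently been applied to self-interacting $p$-forms in \cite{ru}. Our conclusion is negative: it replaces the consistency claim of \cite{bh}, and extends the no-go theorem of \cite{h} to actions with no vector gauge symmetry.

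The plan is the following. Section 2 recalls the doublet model and gives its most general renormalizable extension. Section 3 states the theorem and sets up the high-frequency analysis. Section 4 proves the theorem when a cubic coupling is present. Section 5 covers all the remaining actions, including that of \cite{bh}, and discusses the mass mechanism. Section 6 contains our conclusions.

\section{A Summary of the Doublet Model}

We work in Minkowski space with signature $(-+++)$ and $\vol=dt\wedge dx\wedge dy\wedge dz$. For a form $X$ we write $X\wedge *X=|X|^2\vol$. All products are extended bilinearly to complex forms. The Lie algebra $\g$ is compact and simple, with a positive invariant product $\la\,,\ra$ that absorbs the gauge coupling.

\subsection{The doublet connection}

The doublet connection $(A,B)$ of \cite{DF,bh} consists of a $\g$-valued one-form and two-form. Its curvature is
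\be
F=dA+\tfrac12[A,A],\qquad H=DB=dB+[A,B].
\ee
The sum of the doublet Yang-Mills and Chern-Simons actions is, up to normalization and a total derivative,
\be\label{S0}
S_0=\int\Big(-\tfrac12\la F\wedge *F\ra-\tfrac12\la H\wedge *H\ra+m\la B\wedge F\ra\Big),\qquad m\ne0 .
\ee
It is invariant under $\delta A=D\alpha$, $\delta B=[B,\alpha]$. It is not invariant under $\delta B=D\beta$, because then $\delta H=[F,\beta]$.

\subsection{The most general renormalizable action}

Give dimension one to $A$, $B$ and $\partial$. Consider a Lagrangian of dimension at most four that is a polynomial in $B$, $F$ and their covariant derivatives. Assume that it is invariant under the proper Poincar\'e group and the $\alpha$-transformations, and that its quadratic part is that of (\ref{S0}).

Lorentz invariance requires an even number of derivatives. The available monomials are thus of the types $B^2$, $FB$, $F^2$, $(DB)^2$, $FB^2$, $B^3$ and $B^4$. The quadratic part fixes the first four, up to total derivatives and commutators of covariant derivatives. The latter are of type $FB^2$.

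A two-form splits into a self-dual and an anti-self-dual part, which are vectors of two commuting copies of $SO(3,\mathbb C)$. The only trilinear Lorentz invariants are the two determinants. They are antisymmetric, so the colour indices must be contracted with the structure constants. Define
\be
\tau(X,Y,Z)=\la X_\mu{}^\nu,[Y_\nu{}^\rho,Z_\rho{}^\mu]\ra .
\ee
Both $\tau(X,Y,Z)$ and $\tau(*X,Y,Z)$ are totally symmetric in $X,Y,Z$. The general action is
\be\label{S}
S=S_0+\int\Big(\tfrac12\tau(\kappa F,B,B)+\tfrac16\tau(\lambda B,B,B)-U(B)\Big)\vol ,
\ee
where $\kappa=\kappa_1+\kappa_2*$ and $\lambda=\lambda_1+\lambda_2*$ have real coefficients, and $U$ is an invariant quartic.

A determinant cannot occur in $U$, since it would leave a single uncontracted vector. Hence $U$ is a quadratic form in the Lorentz scalars
\be\label{scal}
*(B^a\wedge *B^b),\qquad *(B^a\wedge B^b),
\ee
where $a,b$ are colour indices. We need nothing else about $U$.

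\section{High-Frequency Perturbations}

Let $u=(\delta A,\delta B)$ be a perturbation of a solution, and let $\cL u=0$ be the linearized field equations. Let $\cO$ be a linear differential operator that vanishes on gauge transformations. Continuous dependence on the data, in Hadamard's sense, requires constants $C,s$ such that
\be\label{W}
|\cO u|(T,{\bf 0})\le C\Big(\|u\|_{C^s(t=0)}+\|\cL u\|_{C^s(0\le t\le T)}\Big)
\ee
for all small $T>0$ and all smooth $u$ with spatial support near the origin. The first norm includes time derivatives. This is a weak requirement, since it allows any finite loss of derivatives. Throughout we put
\be
\xi=dz-\omega\,dt,\qquad \xi^2=1-\omega^2 .
\ee

\medskip\noindent\textbf{Theorem.} \emph{Let $\g$ be compact and simple, let $m\neq0$, and let $\kappa,\lambda,U$ be arbitrary. The action (\ref{S}) has real-analytic solutions near the origin, with $A,B,F,H$ as small as one wishes, that have the following property. For some $\omega_0$ with ${\rm Im}\,\omega_0>0$, the linearized equations have asymptotic solutions, to all orders as $k\to+\infty$, with the phase factor $e^{ik(z-\omega_0t)}$. A gauge-invariant quantity $\cO u$ grows on them at the rate $k\,{\rm Im}\,\omega_0$, and (\ref{W}) fails for every $C$ and $s$.}

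\emph{For the action $S_0$, the background may be any smooth Abelian massive wave $v$, at any point where $v$ is timelike, is not normal to the initial surface, and satisfies $v\wedge dv\ne0$.}

\medskip
The proof uses a version of the Lax-Mizohata argument \cite{lax}, with weights as in \cite{dn}. We include it in the form needed. Put $\theta=kt$ and ${\bf y}=k^{1/2}{\bf x}$. A \emph{series of order} $N$ is a formal sum
\be\label{ser}
k^Ne^{ik(z-\omega_0t)}\sum_{l\ge0}k^{-l/2}\,u^{(l)}(\theta,{\bf y}),
\ee
where each $u^{(l)}$ is polynomial in $\theta$, and is smooth in ${\bf y}$ with support in a fixed ball. A differential operator with smooth coefficients acts on such series by Taylor expansion at the origin. A covariant derivative $D_z$ multiplies the leading term by $ik$. Therefore
\be\label{inj}
D_z\ \hbox{is injective on series.}
\ee

Consider a square system $\sum_jP_{ij}u_j=0$. Suppose that there are integers $s_i,n_j$ such that $P_{ij}$ has order at most $s_i-n_j$, and vanishes if this number is negative. Its \emph{principal matrix} $P_0(\omega)$ consists of the terms of order exactly $s_i-n_j$, with the coefficients taken at the origin and $\partial$ replaced by $i\xi$.

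\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that $\det P_0(\omega)$ is not identically zero, and that $P_0(\omega_0)\hat u=0$. Then the system has a solution in series $u_j$ of orders $n_j$, with leading coefficients $\hat u_j\chi({\bf y})$, where $\chi$ is a bump function with $\chi({\bf 0})=1$.}

\medskip\noindent\emph{Proof.} On the coefficients of (\ref{ser}), $\partial_t$ acts as $k(\partial_\theta-i\omega_0)$ and $\partial_z$ acts as $ik+k^{1/2}\partial_{y_3}$. The other two derivatives carry $k^{1/2}$. After dividing equation $i$ by $k^{s_i}$, the system becomes the recursion
\[
P_0(\omega_0+i\partial_\theta)\,u^{(l)}=\hbox{terms determined by }u^{(0)},\dots,u^{(l-1)} .
\]
The right side is zero for $l=0$, and is polynomial in $\theta$ for every $l$. The operator $\det P_0(\omega_0+i\partial_\theta)$ is nonzero and has constant coefficients, so it maps the polynomials onto themselves. By the cofactor formula, the same holds for the matrix operator. Each step can thus be solved without enlarging the support in ${\bf y}$. $\Box$

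\medskip\noindent\textbf{Lemma 2.} \emph{Let ${\rm Im}\,\omega_0>0$. Suppose that a series $u$ solves $\cL u=0$, and that the leading coefficient of $\cO u$ is a nonzero constant times $\chi({\bf y})$. Then (\ref{W}) fails for every $C,s$.}

\medskip\noindent\emph{Proof.} Let $N_0$ and $N$ be the orders of $u$ and $\cO u$. Truncate $u$ after $L$ terms, and take $T=M(\log k)/k$. Write $\nu=M\,{\rm Im}\,\omega_0$. For $t\le T$, polynomials in $\theta$ are bounded by powers of $\log k$. The three terms of (\ref{W}) then have the respective sizes
\[
\ge c\,k^{N+\nu},\qquad O(k^{N_0+s}),\qquad O\big(k^{N_0+s+2-L/2+\nu}(\log k)^{C_L}\big),
\]
with $c>0$. Choose $M$ and $L$ so that the first exponent exceeds the other two, and let $k\to\infty$. The inequality then fails for the real or the imaginary part of $u$. $\Box$

\section{The Cubic Couplings}

In this section $(\kappa,\lambda)\ne(0,0)$, and $U$ is arbitrary. The second variation of the cubic vertices with respect to $B$ is $\tau(\Phi,\delta B,\delta B)$, where
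\be
\Phi=\kappa F+\lambda B .
\ee

\subsection{Isotropic backgrounds}

Let $J_1,J_2,J_3$ span a principal $su(2)$ subalgebra of $\g$, with $[J_i,J_j]=\epsilon_{ijk}J_k$. By Kostant's theorem \cite{ko}, $\g$ decomposes under it into integer spins $j\ge1$, and spin one occurs exactly once.

Consider fields that are invariant under spatial translations and under simultaneous rotations of space and of the $J_i$. By the theorem just quoted, these are exactly
\be
A=\rho(t)J_i\,dx^i,\qquad B_{0i}=\eta(t)J_i,\qquad B_{jk}=\zeta(t)\epsilon_{jki}J_i .
\ee
The field equations have the same invariance. They therefore reduce to those obtained by varying $\rho,\zeta,\eta$, whatever $U$ may be.

Label an isotropic two-form, $X_{jk}=X_{\rm m}\epsilon_{jki}J_i$ and $X_{0i}=X_{\rm e}J_i$, by the complex number $\hat X=X_{\rm m}+iX_{\rm e}$. The Hodge map multiplies $\hat X$ by $\pm i$, so $\kappa$ and $\lambda$ act as complex numbers. Direct evaluation gives
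\[
\tau(X,Y,Z)=6\la J_1,J_1\ra\,{\rm Re}(\hat X\hat Y\hat Z).
\]
We have $\hat F=\rho^2+i\dot\rho$ and $\hat B=\zeta+i\eta$. The only nonzero components of $H$ are $H_{0jk}=h\epsilon_{jki}J_i$, with $h=\dot\zeta-2\rho\eta$. After division by $3\la J_1,J_1\ra$, the Lagrangian is
\be
L=\tfrac12\dot\rho^2-\tfrac12\rho^4+\tfrac12h^2+m(\zeta\dot\rho+\eta\rho^2)+W .
\ee
Here $W={\rm Re}(\kappa\hat F\hat B^2+\frac13\lambda\hat B^3)+(\hbox{quartic in }\zeta,\eta)$, which is affine in $\dot\rho$.

At $t=0$ take $\rho=\varepsilon$, and take $\dot\rho,\zeta,\eta$ to be fixed multiples of $\varepsilon^2$. Since $(\kappa,\lambda)\ne(0,0)$, these multiples can be chosen so that
\be\label{Phi}
\hat\Phi=\varepsilon^2(g+ie),\qquad ge\ne0,
\ee
with $g,e$ real and independent of $\varepsilon$. The equation for $\eta$ is $2\rho h=m\rho^2+W_\eta$. We satisfy it at $t=0$ by choosing $h=m\varepsilon/2+O(\varepsilon^3)$.

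Now perform the Legendre transformation in $\rho$ and $\zeta$. The equation for $\eta$ becomes $\partial{\cal H}/\partial\eta=0$, where ${\cal H}$ is the Hamiltonian, and
\[
\frac{\partial^2{\cal H}}{\partial\eta^2}=(W_{\dot\rho\eta})^2-W_{\eta\eta}=2g\varepsilon^2+O(\varepsilon^4)\neq0 .
\]
So $\eta$ is an analytic function of the canonical variables, and Hamilton's equations have a local analytic solution with these data. Its fields $A,B,F,H$ are $O(\varepsilon)$ at the origin.

\subsection{The characteristics}

Write
\be
\delta A=a,\qquad \delta B=D\gamma+\psi ,
\ee
where the one-forms $a,\gamma$ and the two-form $\psi$ contain no $dz$. Varying the quadratic action with respect to $a,\psi,\gamma$ gives a square second-order system.

Let $\cE_A^\mu$ and $\cE_B^{\mu\nu}$ be the linearized Euler-Lagrange expressions. The square system says that $\cE^\mu_A$, $\cE_B^{\mu\nu}$ and $D_\rho\cE_B^{\rho\nu}$ vanish for $\mu,\nu\ne z$. For a series solution, (\ref{inj}) then gives $\cE_B^{z\nu}=0$. The Noether identity of the $\alpha$-symmetry gives $D_z\cE_A^z=0$, and so $\cE_A^z=0$. Thus a series solution of the square system solves $\cL u=0$.

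Take all $n_j=0$ and $s_i=2$. The variation $\delta H=D\psi+[F,\gamma]+[a,B]$ contains no derivative of $\gamma$ or $a$. The term $m\la D\gamma\wedge Da\ra$ has zero principal symbol. Hence $P_0$ is the matrix of the quadratic form
\begin{align}
&-|\xi\wedge\psi|^2-|\xi\wedge a|^2+\tau(\Phi,\xi\wedge\gamma,\xi\wedge\gamma)\nonumber\\
&\qquad+2\tau(\kappa(\xi\wedge a),B,\xi\wedge\gamma)-U''(B)(\xi\wedge\gamma,\xi\wedge\gamma).\label{Q}
\end{align}
The first two blocks are non-degenerate when $\xi^2\ne0$. Replace $\gamma$ by $\gamma/\varepsilon$. The third term is then independent of $\varepsilon$, while the last two are $O(\varepsilon)$ and $O(\varepsilon^2)$.

It remains to compute the determinant of the third block. For $\xi^2\ne0$ we may shift $\gamma$ by a multiple of $\xi$, so that $\xi\cdot\gamma=0$. Then
\[
\tau(\Phi,\xi\wedge\gamma,\xi\wedge\gamma)=\xi^2\la\Phi^{\mu\nu},[\gamma_\mu,\gamma_\nu]\ra .
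\]
Expand the vector $\gamma^\mu$ in the basis $\partial_x,\ \partial_y,\ \partial_t+\omega\partial_z$ of $\xi^\perp$. By (\ref{Phi}), the rescaled block is $\xi^2$ times
\be
K_Z(\gamma)=\epsilon_{ijk}\la Z_i,[\gamma^j,\gamma^k]\ra ,
\ee
where
\[
Z_1=\omega gJ_1-eJ_2,\qquad Z_2=eJ_1+\omega gJ_2,\qquad Z_3=gJ_3 .
\]

Write $Z_i=M_{il}J_l$. The substitution $\gamma^j=M_{jl}\tilde\gamma^l$ gives $K_Z(\gamma)=\det M\,K_J(\tilde\gamma)$. Therefore $\det K_Z=(\det M)^{\dim\g}\det K_J$, and this polynomial identity also holds for singular $M$.

Up to a sign, the operator of $K_J$ is $\gamma^i\mapsto\epsilon_{ijk}[J_j,\gamma^k]$, the spin-orbit coupling of spin one with $\g$. On a summand of spin $j$ its eigenvalues are $-j$, $1$ and $j+1$. None of them vanishes, since $j\ge1$. Consequently
\be\label{urb}
\det K_Z={\rm const}\cdot\big[g\,(e^2+g^2\omega^2)\big]^{\dim\g},\qquad {\rm const}\ne0 .
\ee
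The bracket is the Urbantke metric \cite{ur} of the triple of two-forms $\Phi$, evaluated on $\xi$.

The determinant (\ref{urb}) vanishes at $\omega=i|e/g|$. By Hurwitz's theorem, for small $\varepsilon$ the function $\det P_0$ is not identically zero and has a zero $\omega_0$ close to this point. A null vector has $\psi=0$, since that block decouples. It has $\gamma\ne0$, since otherwise the second block would force $a=0$. Lemma 1 now provides a series solution.

Finally we construct $\cO$. A gauge transformation changes $\delta B$ by $[B,\alpha]$ and $\delta H$ by $[H,\alpha]$. The map $\alpha\mapsto[H,\alpha]$ is injective, because $h\ne0$ and $\g$ contains no spin zero. Let $\Theta$ be a smooth left inverse of it. Then
\be
\cO u=\delta B-[B,\Theta\,\delta H]
\ee
is gauge invariant. On our series $\delta H$ has order at most $1/2$, while $\delta B$ has order one with leading coefficient $i\chi\,\xi\wedge\gamma\ne0$. Lemma 2 proves the theorem in this case.

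\section{The Yang-Mills-Chern-Simons Theory and its Massive Waves}

From now on $\kappa=\lambda=0$. Put $b=mB$ and $V=*H/m$, and define the two-form $U'$ by $\delta U\,\vol=\la\delta b\wedge U'\ra$. The definition of $V$ and the two field equations become $\cE_1=\cE_2=\cE_3=0$, where
\begin{align}
\cE_1&=F+DV-U',\nonumber\\
\cE_2&=Db-m^2*V,\label{E}\\
\cE_3&=D*F-m^2*V+[b,V].\nonumber
\end{align}
Gauge invariance of $U$ gives $[b,U']=0$. With this, one checks the Noether identity
\be\label{noe}
D\cE_3=D\cE_2+[\cE_2,V]+[b,\cE_1].
\ee

\subsection{Massive waves}

Choose $T_0$ in a Cartan subalgebra and a root vector $e_\alpha$ with $[T_0,e_\alpha]=ie_\alpha$. Consider
\be\label{bg}
V=vT_0,\qquad A=-vT_0,\qquad b=b_0T_0,
\ee
where
\be\label{proca}
d*dv+m^2*v=0,\qquad db_0=m^2*v .
\ee
The first equation in (\ref{proca}) is the Proca equation, and $b_0=-*dv$ solves the second. For $U=0$, the fields (\ref{bg}) are exact solutions of (\ref{E}). They are the massive waves that the mechanism is meant to produce.

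Write $f=dv$. The free Cauchy data of $v$ are its spatial part and its electric field, and the time component is fixed by the divergence of the latter. Polynomial data therefore give analytic solutions with arbitrary values of $v$ and $f$ at the origin. We take
\be\label{v}
v(0)=v_0\,dt+v_1\,dx,\qquad v_0>v_1>0 ,
\ee
and choose $f(0)$ later.

If $U\neq0$, we also require $b_0$ to be a null two-form, $b_0\wedge b_0=b_0\wedge *b_0=0$. The scalars (\ref{scal}) then vanish, so $U'=0$ and (\ref{bg}) is again an exact solution. We can arrange this near the origin with
\be\label{b0}
b_0(0)=\ell\wedge dx,\qquad \ell=dt+dy .
\ee

To see this, add to $-*dv$ a constant form that enforces (\ref{b0}), and then add $d(\mu_1dx+\mu_3dz)$. Let ${\bf E},{\bf M}$ be the electric and magnetic parts of $b_0$. The null conditions are ${\bf E}^2={\bf M}^2$ and ${\bf E}\cdot{\bf M}=0$. The time derivatives $\partial_t\mu_1$ and $\partial_t\mu_3$ enter only through $E_x$ and $E_z$. At the origin ${\bf E}=(1,0,0)$ and ${\bf M}=(0,0,-1)$, so the two conditions can be solved analytically for these derivatives. The Cauchy-Kovalevskaya theorem then gives $\mu_1,\mu_3$ with zero initial values.

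All these conditions are homogeneous in $(v,b_0)$. The background can thus be multiplied by any small constant, and this does not affect the analysis below.

\subsection{Colour fluctuations}

Take the perturbation $(\delta A,\delta V,\delta b)=(a,w,\psi)\,e_\alpha$. The covariant derivative acts on it as $\cD=d-iv\wedge{}$, and $\cD^2=-if\wedge{}$.

The scalars (\ref{scal}) vanish on a null background. Hence the Hessian of $U$ is a constant quadratic form in $*(b_0\wedge\delta b)$ and $*(*b_0\wedge\delta b)$. It is invariant under the maximal torus, so it does not mix different root spaces. On our root space it is a Hermitian form in two complex variables, of some rank $r\in\{0,1,2\}$. Diagonalizing it gives
\be\label{p}
\delta U'=\sum_{j=1}^r\Omega_j\,p_j\,e_\alpha,\qquad p_j=\pm*(\bar\Omega_j\wedge\psi),
\ee
where the $\Omega_j$ are independent constant complex combinations of $b_0$ and $*b_0$. For $U=0$ we have $r=0$. The rank $r$ and the values $\Omega_j(0)$ do not depend on $v$.

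The linearization of (\ref{E}) is
\begin{align}
&\cD(a+w)+iv\wedge a-\textstyle\sum_j\Omega_jp_j=0,\label{R1}\\
&\cD\psi-ia\wedge b_0-m^2*w=0,\label{R2}\\
&\cD*\cD a+ia\wedge *f-m^2*w-iv\wedge\psi+ib_0\wedge w=0.\label{R3}
\end{align}
We treat the $p_j$ as independent unknowns, and substitute
\be
a+w=\cD\pi+q ,
\ee
where $\pi$ is a scalar, and $a$ and $q$ contain no $dz$. The unknowns $a,q,\pi,\psi,p_j$ have $13+r$ components. We give them the orders
\[
n(a)=n(\pi)=n(p_j)=0,\qquad n(q)=-1,\qquad n(\psi)=2 .
\]
We impose the following $13+r$ equations:
\begin{center}
\begin{tabular}{lcc}
equation & number & weight $s_i$\\ \hline
(\ref{R1}) & 6 & 0\\
the components of (\ref{R2}) containing $dz$ & 3 & 3\\
the components of (\ref{R3}) containing $dz$ & 3 & 2\\
$\cD$ applied to (\ref{R2}) & 1 & 2\\
the relations for $p_j$ in (\ref{p}) & $r$ & 2
\end{tabular}
\end{center}
Using $\cD^2=-if\wedge{}$, one sees that every entry has order at most $s_i-n_j$.

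A series solution of this square system solves all the linearized equations. Indeed, the second and fourth rows and (\ref{inj}) give the missing component of (\ref{R2}). The linearization of (\ref{noe}), with (\ref{inj}) again, then gives the missing component of (\ref{R3}).

The kernel of the principal matrix is described by
\begin{align}
i\xi\wedge q-i\pi f+iv\wedge a&=\textstyle\sum_j\Omega_jp_j,\label{P1}\\
\xi\wedge\psi&=0,\label{P2}\\
iv\wedge\psi&=-\xi\wedge *(\xi\wedge a),\label{P3}\\
if\wedge\psi&=m^2\xi^2\pi\,\vol,\label{P4}\\
\bar\Omega_j\wedge\psi&=0.\label{P5}
\end{align}
In (\ref{P2}) and (\ref{P3}) we have restored the component without $dz$. This is allowed because a form $X$ with $\xi\wedge X=0$ vanishes if its components containing $dz$ do. All coefficients are now evaluated at the origin, where
\be\label{xv}
|\xi\wedge v|^2=-(v_0^2-v_1^2)-v_1^2\omega^2 .
\ee

\subsection{The characteristics}

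\noindent\textbf{Ranks zero and one.} If $r=0$, choose $f(0)=dy\wedge dz$ and put $\Omega=f(0)$. If $r=1$, choose $f(0)=0$ and put $\Omega=\Omega_1(0)=\ell\wedge(z_1dx+z_2dz)$, with $(z_1,z_2)\ne0$. In the two cases,
\be\label{N}
\xi\wedge v\wedge\Omega=-\omega v_1\vol\qquad\hbox{or}\qquad (v_0z_1-\omega v_1z_2)\,\vol .
\ee
The polynomial (\ref{xv}) has the root
\be\label{om}
\omega_0=i\sqrt{v_0^2-v_1^2}\,/\,v_1 .
\ee
Excluding at most two values of $v_1/v_0$, both $\xi\wedge v\wedge\Omega$ and $\xi\wedge v\wedge\bar\Omega$ are nonzero at $\omega_0$.

We first show that $\det P_0\not\equiv0$. Take $\omega$ such that these two four-forms, $\xi^2$ and $|\xi\wedge v|^2$ are all nonzero. For $r=1$, (\ref{P4}) gives $\pi=0$. Wedging (\ref{P1}) with $\xi\wedge v$ gives $\pi=0$ for $r=0$, and $p_1=0$ for $r=1$.

It follows that $\xi\wedge v\wedge a=0$. Since $a$ and $v$ contain no $dz$, we get $a=\sigma v$ for a number $\sigma$. Wedging (\ref{P3}) with $v$ gives $\sigma|\xi\wedge v|^2=0$. So $a=0$, and then $q=0$. Equations (\ref{P2}) and (\ref{P3}) make $\psi$ a multiple of $\xi\wedge v$. Finally, (\ref{P4}) or (\ref{P5}) reads $\bar\Omega\wedge\psi=0$, so this multiple is zero.

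At $\omega=\omega_0$, take $a=v$ and $q=\pi=p_j=0$. Equation (\ref{P1}) holds. The three-form $\xi\wedge *(\xi\wedge v)$ has zero wedge product with $\xi$, and also with $v$, because $|\xi\wedge v|^2=0$. It is therefore divisible by $\xi\wedge v$, and (\ref{P2}), (\ref{P3}) have a solution $\psi$. Adding a multiple of $\xi\wedge v$ to $\psi$ achieves $\bar\Omega\wedge\psi=0$. This is a null vector of $P_0(\omega_0)$.

\medskip\noindent\textbf{Rank two.} Choose $f(0)=0$, and assume $\omega\ne0,\pm1$. Then (\ref{P4}) gives $\pi=0$. The $\Omega_j$ span the forms $\ell\wedge n$ with $n\cdot\ell=0$, and so do the $\bar\Omega_j$. Since $\xi\cdot\ell=\omega\ne0$, these covectors $n$ and $\xi$ together span all covectors.

Equations (\ref{P2}) and (\ref{P5}) are thus equivalent to $\xi\wedge\psi=\ell\wedge\psi=0$. They say that $\psi$ is a multiple of $\xi\wedge\ell$. Equation (\ref{P1}) can be solved for $q$ and $p_j$ exactly when $\xi\wedge\ell\wedge v\wedge a=0$, and the solution is then unique. This condition means that $a$ is a combination of $v$ and $\ell$.

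Equation (\ref{P3}) now requires $\xi\wedge *(\xi\wedge a)$ to be a multiple of $\xi\wedge v\wedge\ell$, and determines $\psi$ uniquely. The requirement is that $\xi\wedge a$ be orthogonal to $\xi\wedge v$ and to $\xi\wedge\ell$. So $P_0$ has a kernel exactly when the Gram determinant of these last two forms vanishes. That determinant is
\be
\det\begin{pmatrix}-(v_0^2-v_1^2)-v_1^2\omega^2&-v_0\\-v_0&-\omega^2\end{pmatrix}
=(\omega^2-1)(v_0^2+v_1^2\omega^2).
\ee
Hence $\det P_0\not\equiv0$, and at $\omega_0=iv_0/v_1$ there is a null vector with $a\ne0$ and $\pi=0$.

\medskip\noindent\textbf{The growing observable.} For every $r$, Lemma 1 gives a series solution. The tensor $[V_\mu,F_{\nu\rho}]$ vanishes on the background, so its linearization
\be
\cO u=\delta[V_\mu,F_{\nu\rho}]=i\big(v_\mu(\cD a)_{\nu\rho}+w_\mu f_{\nu\rho}\big)e_\alpha
\ee
is gauge invariant. It is built from the curvatures $F$ and $H$ alone. The leading coefficient of $\pi$ is zero, so $w$ has order at most $1/2$. Therefore $\cO u$ has order one, with leading coefficient $-\chi\,v_\mu(\xi\wedge a)_{\nu\rho}e_\alpha\ne0$. Lemma 2 applies, and the first part of the theorem is proved for all couplings.

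\medskip\noindent\textbf{Arbitrary waves of the doublet model.} Let $U=0$, so that $r=0$ and $b_0$ need not be null. Take any smooth solution of (\ref{proca}), and a point as in the second part of the theorem. A rotation brings $v$ at that point to the form $v_0dt+v_1dx$, with $|v_0|>|v_1|>0$. The signs of $v_0$ and $v_1$ play no role if we write $|v_1|$ in (\ref{om}).

The argument above used $f$ only through the condition $\xi\wedge v\wedge f\ne0$ at $\omega_0$. Write
\[
\xi\wedge v\wedge f=(n^z-\omega n^t)\,\vol ,
\]
where $n$ is the real vector dual to $v\wedge f$. It satisfies $n\ne0$ and $v(n)=0$. If $n^t\ne0$, the condition holds because $\omega_0$ is not real. If $n^t=0$, then $n^x=0$, and a rotation about the $x$ axis makes $n^z\ne0$. This completes the proof of the theorem. $\Box$

\medskip
The unstable mode $\delta A\propto v\,e_\alpha$ is a local rotation of the colour of the wave. By (\ref{xv}), it propagates in the metric $v^2\eta^{\mu\nu}-v^\mu v^\nu$. This metric does not contain $m$, and it is semidefinite where $v$ is timelike.

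Such points occur for generic localized waves. Their existence is an open condition on the Cauchy data. It is also dense among compactly supported data: take one fixed datum that has such a point, translate it away from the support of the given datum, and add an arbitrarily small multiple of it.

\subsection{An exact loss of determinism}

For the action $S_0$, a failure of the Cauchy problem can also be seen without any expansion. Work in an $su(2)$ subalgebra, with the bracket written as the vector product. Let ${\bf n}(t)$ be an \emph{arbitrary} smooth unit vector. Put
\be
\varphi=\varepsilon e^{-mz},\qquad V=-A=\varphi\,{\bf n}\,dt,\qquad b=*F+d\big(x\,{\bf u}\,dy\big),
\ee
where ${\bf u}=-m\,{\bf n}\times\dot{\bf n}$. Then $F=-m\varphi\,{\bf n}\,dt\wedge dz=-DV$, so $\cE_1=0$. Next, $*F=m\varphi\,{\bf n}\,dx\wedge dy$, and
\[
D*F-m^2*V=m\varphi\,\dot{\bf n}\;dt\wedge dx\wedge dy,\qquad
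[b,V]=\varphi\,({\bf u}\times{\bf n})\,dt\wedge dx\wedge dy .
\]
Since ${\bf u}\times{\bf n}=-m\dot{\bf n}$, we get $\cE_3=0$. Finally $Db=D*F+[b,V]$, which gives $\cE_2=0$.

The gauge-invariant quantity $\la D_tF_{tz},D_tF_{tz}\ra$ is a positive constant times $m^2\varphi^2\dot{\bf n}^2$. Choose ${\bf n}$ constant for $t\le0$ and non-constant afterwards. The solution then coincides with a static Abelian one throughout the past, and is gauge inequivalent to it in the future.

\subsection{Discussion}

The theorem covers the dynamical two-form theory of \cite{la,laren}. That theory has an auxiliary one-form $C$, and its action is $S_0$ evaluated on $B-DC$, up to a total derivative. The equation for $C$ follows from the equation for $B$. The solutions and perturbations found above are therefore present, with $C=0$. The theorem also survives the addition of matter fields that enter the action at least quadratically, such as fermions, since these can be set to zero.

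There is no conflict with the count of divergences in \cite{bh}. The propagators used there come from adding a term $(\partial^\mu B_{\mu\nu})^2$. As that paper observes, the action has no corresponding gauge symmetry. The added term thus changes the field equations, and the count refers to the modified theory.

The bound on the dimension cannot be relaxed. The equations (\ref{E}) with $U=0$ follow from a first-order action containing $\la b\wedge(F+DV)\ra$. Add to it the Freedman-Townsend vertex $\frac12\la b\wedge[V,V]\ra$ \cite{ft}, which is of type $BH^2/m$ and has dimension five. Then $b$ multiplies the curvature of $A+V$, and a vector gauge symmetry is restored. The equations say that $A+V$ is flat and that $D*F=m^2*V$. In the gauge $A+V=0$ they imply $\partial^\mu A_\mu=0$, and they form a semilinear wave system for $A$.

\section{Concluding Comments}

A power-counting renormalizable action for a connection and an adjoint two-form cannot extend the CSKR mechanism to a simple group and have a well-posed Cauchy problem on all weak backgrounds. If the gauge symmetries are kept, there is no such action, by \cite{h}. If the vector symmetry is given up, as in \cite{bh,la}, the actions are those in (\ref{S}). We have shown that each of them has non-real characteristics on arbitrarily weak solutions.

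The result is classical, and it assumes Yang-Mills invariance. It does not exclude the use of these actions with a cutoff on selected backgrounds. Nor does it cover additional scalars that couple linearly to the gauge fields, as Higgs fields do.

\end{document}
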